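\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\boldsymbol{\exists}\mkern-7mu\boldsymbol{\exists}\,}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Hist}{\mathsf{Hist}}
\newcommand{\Proph}{\mathsf{Proph}}
\newcommand{\Stut}{\mathsf{Stut}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ax}[1]{\ensuremath{(\mathsf{#1})}}

\title{Completing TLA}
\author{Claude}
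\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Lamport's temporal logic of actions, with unrestricted hiding, is completely axiomatised by elementary rules together with axioms for history, prophecy and stuttering variables. Completeness is absolute for the propositional logic, and relative to non-temporal assertions for the first-order logic over set-theoretic data. The history axioms needed in the propositional case are classified by the finite simple groups, and no finite set of axioms suffices, even with full comprehension.
\end{abstract}

%----------------------------------------
\section{Introduction}
%----------------------------------------
A specification describes the visible behaviour of a system, but usually does so by means of internal state: the contents of a queue, a program counter, the stage reached by a transaction. An implementation may represent this state differently and take a different number of steps to update it. A logic for comparing the two must therefore be able to forget both variables and steps. Which principles of proof does such a logic require?

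Lamport's \emph{temporal logic of actions} (TLA)~\cite{Lam94}, the logic underlying the specification language TLA$^+$, is designed around these two forms of abstraction. Its formulas are invariant under \emph{stuttering}, the repetition of a state. Internal variables are bound by a \emph{hiding} quantifier $\EE$, whose witness may change during steps that the free variables do not see. That one system implements another is then an implication $\EE\vec y\,A\to\EE\vec z\,B$.

The usual quantifier rules prove such an implication by exhibiting a \emph{refinement mapping}, which expresses $\vec z$ in terms of the other variables. Often there is none until \emph{auxiliary variables} have been added to record the past, predict the future or insert steps~\cite{AL91,LM17}. Abadi and Lamport~\cite{AL91} showed that auxiliary variables suffice for specifications satisfying machine closure, finite invisible nondeterminism and internal continuity. Later work relaxes these hypotheses by predicting entire behaviours~\cite{Hes05,LM22}. These are semantic theorems about a single implication between specifications. Their auxiliary variables range over sequences of states, even if the specifications are finite-state.

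Completeness theorems for \emph{proof systems} have been confined to the logic without hiding. Lamport proved a relative completeness result in that setting~\cite{LamNote}. Abadi axiomatised an early propositional version of TLA~\cite{Aba90}, and Merz the quantifier-free part of a propositional generalisation~\cite{Mer99}. To our knowledge, the completeness problem has remained open in the presence of hiding, already for Boolean variables. Ordinary propositional quantifiers over linear time have been axiomatised by Kesten and Pnueli~\cite{KP02} and by French and Reynolds~\cite{FR03}. Those systems use the next-time operator, which TLA cannot express, and their quantifiers leave the sequence of steps fixed.

This article solves the problem for formulas in which hiding is nested arbitrarily with the other connectives. For propositional TLA we show that three schemes introducing Boolean history, prophecy and stuttering variables are complete over a small base calculus. For first-order TLA we obtain completeness relative to the valid non-temporal assertions, over any domain that contains its own infinite sequences, as the sets of TLA$^+$ do.

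We also determine how much of the propositional system is needed. None of the three schemes can be dropped. Beyond the introduction of one variable at a time, the history scheme reduces to axioms stating that a running product in a given finite group exists. A collection of these axioms is complete if, and only if, every finite simple group of order greater than two divides one of the groups. Furthermore, no finite set of axioms can replace them, even if every formula may be named by a variable. This contrasts with the monadic theory of one successor, which is axiomatised by comprehension and induction~\cite{Sie70}. It parallels the group identities of Conway and Krob for regular expressions~\cite{Con71,Kro91}.

The final step of our argument follows a familiar pattern. Completeness is proved for a fragment that can express every formula, and is lifted to the whole logic by induction. The pattern is found in~\cite{KP02}, which also employs history and prophecy schemes, and in completeness proofs for the modal $\mu$-calculus~\cite{Wal00,ALM25}. Here the work lies in building witnesses that need additional steps. A pumping argument bounds the number of such steps. Once they have been inserted, a witness is computed by a finite cascade of auxiliary variables. No complementation of automata has to be carried out inside the calculus.

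\subsection*{Outline of paper}
Section~\ref{s-syntax} presents propositional TLA and Section~\ref{s-proofs} its proof systems. Section~\ref{s-free} treats formulas without hiding, and Section~\ref{s-refine} formulas with a single outer block of quantifiers. The first-order counterparts of these two results occupy Section~\ref{s-fo}. Section~\ref{s-signals} introduces the non-standard models used for unprovability. The completeness theorems and the classification of history axioms are derived in Section~\ref{s-complete}.

%----------------------------------------
\section{Temporal Logic of Actions: Syntax and Semantics}\label{s-syntax}
%----------------------------------------
Let $\Var$ be a countably infinite set of Boolean variables. A \emph{predicate} is a propositional formula over $\Var$. An \emph{action} is a propositional formula over $\Var$ and a primed copy of $\Var$. Priming all variables of a predicate $P$ yields $P'$. For a finite set $v\subseteq\Var$ we write $v'=v$ for $\bigwedge_{x\in v}(x'\lr x)$, and $[A]_v$ for the action $A\vee v'=v$. \emph{Formulas} are given by
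\[
F ::= P \mid \Box[A]_v \mid \neg F \mid F\wedge F \mid \Box F \mid \EE x\,F
\]
where $P$ is a predicate and $A$ an action. The other connectives and $\Diamond=\neg\Box\neg$ are abbreviations. The set of free variables of $F$, including those in subscripts, is $\FV(F)$. A formula without $\EE$ is \emph{hiding-free}.

\subsection{Behaviours and stuttering}
The suffix of an infinite word $w=w_0w_1\dotsm$ from position $i$ is denoted $w_{\ge i}$. A \emph{stretch} of $w$ is a word $w_0^{k_0}w_1^{k_1}\dotsm$ with $1\le k_i<\omega$. If all $k_i$ equal $N$, it is written $w^{[N]}$. Two words are \emph{stuttering equivalent}, $w\simeq u$, if they have a common stretch. This holds iff they coincide after merging adjacent equal letters, so $\simeq$ is an equivalence relation.

A \emph{state} is a subset of $\Var$ and a \emph{behaviour} is an infinite sequence $\sigma$ of states. Its restriction to $V\subseteq\Var$ is a word $\sigma|V$ over $2^V$. Actions are evaluated on pairs of states, with primed variables referring to the second state.

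\begin{definition}[Satisfaction]
The relation $\sigma\models F$ treats the Boolean connectives as usual, and
\begin{enumerate}
\item $\sigma\models P$ iff $\sigma_0$ satisfies $P$,
\item $\sigma\models\Box[A]_v$ iff every \emph{step} $(\sigma_i,\sigma_{i+1})$ satisfies $[A]_v$,
\item $\sigma\models\Box F$ iff $\sigma_{\ge i}\models F$ for all $i$,
\item $\sigma\models\EE x\,F$ iff $\tau\models F$ for some $\tau$ with $\tau|V\simeq\sigma|V$, where $V=\Var\setminus\{x\}$.
\end{enumerate}
A formula is \emph{valid} if all behaviours satisfy it.
\end{definition}

The basic property of the logic is the following~\cite{Lam94,Mer99}.

\begin{proposition}\label{invariance}
If $\FV(F)\subseteq V$ and $\sigma|V\simeq\tau|V$, then $\sigma\models F$ iff $\tau\models F$.
\end{proposition}
\begin{proof}
By induction on $F$. Equivalent words have the same first letter and the same pairs of distinct adjacent letters, and each suffix of one is equivalent to a suffix of the other. This settles all cases except $F=\EE x\,G$, where we may take $V=\FV(F)$. Let $\rho$ witness $\sigma\models F$. Stretch $\rho$ and $\tau$ until they agree on $V$, and copy the values of $x$ from the former to the latter. The result satisfies $G$ by the induction hypothesis, and so witnesses $\tau\models F$.
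\end{proof}

\subsection{Regularity}
For finite $V\supseteq\FV(F)$ let $L_V(F)=\{\sigma|V\mid\sigma\models F\}$. Proposition~\ref{invariance} shows that, for $\vec z$ disjoint from $V$,
\begin{equation}\label{e-hide}
w\in L_V(\EE\vec z\,F)\quad\text{iff}\quad\text{some stretch of $w$ is in the projection of $L_{V\cup\vec z}(F)$ to $V$.}
\end{equation}
The projection in question is closed under stretching.

A language of infinite words is \emph{regular} if it is accepted by a B\"uchi automaton. We use the theorems that regular languages are exactly those definable in monadic second-order logic~\cite{Buc62}, and exactly those accepted by deterministic Muller automata~\cite{McN66}. In the latter, acceptance depends only on the set of states visited infinitely often.

\begin{lemma}[Bounded stretching]\label{stretch}
Let $L$ be regular and closed under stretching. There is $N\ge1$ such that $w^{[N]}\in L$ whenever some stretch of $w$ is in $L$.
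\end{lemma}
\begin{proof}
Take a B\"uchi automaton for $L$ with $n$ states and put $N=2n$. Split an accepting run on $w_0^{k_0}w_1^{k_1}\dotsm$ into segments reading the factors $w_i^{k_i}$. In each segment select a position other than the last, carrying an accepting state if possible. Replace the part before this position by a shortest path with the same endpoints, and the part after it by a shortest non-empty such path, both reading only the letter $w_i$. The new run is accepting, and its segments have length between $1$ and $N$. Hence $w^{[N]}$ is a stretch of a word in $L$.
\end{proof}

\begin{proposition}\label{regular}
Every language $L_V(F)$ is regular.
\end{proposition}
\begin{proof}
By induction on $F$, where it suffices to consider $V=\FV(F)$. Only hiding is not immediate. By \eqref{e-hide} and Lemma~\ref{stretch}, $L_V(\EE x\,G)$ is the inverse image of a regular language under a morphism $w\mapsto w^{[N]}$.
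\end{proof}

%----------------------------------------
\section{Proofs and Auxiliary Variables}\label{s-proofs}
%----------------------------------------
All our systems extend the \emph{base calculus} of fig.~\ref{f-base}. It consists of the modal logic $\mathsf{S4}$, versions of Lamport's rules for actions and invariants, and the usual quantifier rules.

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\ax{Prop} & all instances of propositional tautologies; modus ponens\\
\ax{S4} & $\Box(F\to G)\to(\Box F\to\Box G)$,\quad $\Box F\to F$,\quad $\Box F\to\Box\Box F$;\quad from $F$ infer $\Box F$\\
\ax{Box} & $\Box[A]_v\to\Box\Box[A]_v$\\
\ax{Act} & $\Box P\wedge\bigwedge_{j<k}\Box[A_j]_{v_j}\to\Box[B]_v$,\\
& \qquad if $P\wedge P'\wedge\bigwedge_{j<k}[A_j]_{v_j}\to[B]_v$ is a tautology $(k\ge0)$\\
\ax{Inv} & $P\wedge\Box[P\to P']_v\to\Box P$,\quad if $\FV(P)\subseteq v$\\
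\ax{\exists I} & $F[y/x]\to\EE x\,F$,\quad if the variable $y$ is free for $x$ in $F$\\
\ax{\exists E} & from $F\to G$ infer $(\EE x\,F)\to G$,\quad if $x\notin\FV(G)$
\end{tabular}
\caption{The base calculus.}\label{f-base}
\end{figure}

\subsection{History, prophecy and stuttering}
Auxiliary variables are described by three kinds of formula:
\begin{align*}
\Hist(\vec h;\vec A,v)&:=\textstyle\bigwedge_j\neg h_j\wedge\Box\bigl[v'\ne v\wedge\bigwedge_j(h_j'\lr A_j)\bigr]_{v\cup\vec h}\\
\Proph(y;P,Q)&:=\Box(P\to(y\lr Q))\wedge\Box[P]_{\{y\}}\wedge\Box\Diamond(P\vee\neg y)\\
\Stut(c;v)&:=c\wedge\Box\Diamond c\wedge\Box\Diamond\neg c\wedge\Box[\neg c\wedge c']_v.
\end{align*}
Here $\vec h=h_1,\dotsc,h_n$ are distinct variables outside $v$ that do not occur primed in the actions $\vec A$. The variable $y$ does not occur in the predicates $P$ and $Q$, and $c\notin v$.

The first formula says that $\vec h$ starts as false, is updated according to $\vec A$ whenever $v$ changes, and is unchanged otherwise. The second says that $y$ always holds the value of $Q$ at the first present or future state satisfying $P$, and is false if there is no such state. The third says that $c$ starts as true and alternates forever, and that $v$ changes only when $c$ turns from false to true. The corresponding axiom schemes are
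\[
\ax H\ \ \EE\vec h\,\Hist(\vec h;\vec A,v)\qquad
\ax P\ \ \EE y\,\Proph(y;P,Q)\qquad
\ax S\ \ \EE c\,\Stut(c;v).
\]
We call $n$ the \emph{width} of an instance of \ax H.

\begin{definition}[Group axioms]
Let $G$ be a finite group with identity $1$. Take variables $h_g$ for $g\ne1$, and let $h_1$ abbreviate $\bigwedge_{g\ne1}\neg h_g$. Let $(P_g)_{g\in G}$ be predicates not containing these variables, exactly one of which holds in each state. The scheme $(\mathsf H_G)$ consists of the instances of \ax H with $v=\{c\}$ a singleton and $A_g=\bigvee_{ab=g}(h_a\wedge P_b)$.
\end{definition}

Thus $\vec h$ stores an element of $G$, initially $1$, which is multiplied on the right by the current input whenever $c$ changes. A group \emph{divides} a finite monoid if it is a quotient of a subsemigroup that is a group. A set $\cG$ of finite groups is \emph{rich} if every finite simple group of order greater than two, abelian or not, divides a member of $\cG$.

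\begin{definition}
The system $\T$ extends the base calculus by \ax H, \ax P and \ax S. Its subsystem $\T_0$ restricts \ax H to width one. The system $\T_\cG$ extends $\T_0$ by $(\mathsf H_G)$ for all $G\in\cG$.
\end{definition}

\begin{theorem}[Soundness]
Every theorem of $\T$ is valid.
\end{theorem}
\begin{proof}
The base calculus is routine, given Proposition~\ref{invariance}. The descriptions above define witnesses for \ax H and \ax P on any behaviour. For \ax S, repeat each state twice, making $c$ true in the first copy and false in the second.
\end{proof}

\subsection{Invariants and conservative formulas}
We collect some modes of reasoning available in every extension of the base calculus. A conjunction $M$ of formulas of the forms $\Box F$ and $\Box[A]_v$ is called \emph{persistent}. For such $M$ we have $\vdash M\to\Box M$, so $\vdash M\to G$ implies $\vdash M\to\Box G$.

A predicate $R$ is \emph{invariant under $M$} if it is preserved by every step allowed by the conjuncts of $M$ of the forms $\Box P$ and $\Box[A]_v$. Here $\Box P$ constrains both ends of the step. In that case \ax{Act} and \ax{Inv} give $\vdash M\wedge R\to\Box R$.

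\begin{definition}
A formula $D$ is \emph{conservative} over a finite set $W$ of variables if $\vdash D\to F$ implies $\vdash F$ whenever $\FV(F)\subseteq W$.
\end{definition}

\begin{lemma}\label{conservative}\
\begin{enumerate}
\item If $\vdash\EE\vec z\,D$ and $\vec z$ is disjoint from $W$, then $D$ is conservative over $W$.
\item If $D$ is conservative over $W$, and $E$ over $W\cup\FV(D)$, then $D\wedge E$ is conservative over $W$.
\item If $D$ is conservative over $W$ and $\vdash D\to E$, then $E$ is conservative over $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is by \ax{\exists E} and the others are propositional.
\end{proof}

Auxiliary variables may therefore be introduced one after another. We always choose them fresh, and use the lemma without further mention.

%----------------------------------------
\section{The Hiding-Free Fragment}\label{s-free}
%----------------------------------------
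The base calculus has no axiom for the linearity of time, and its induction principle applies only to predicates. Auxiliary variables make up for both, because they reduce temporal formulas to predicates. Throughout this section $\vdash$ denotes provability in $\T_0$.

\begin{theorem}\label{free-complete}
Every valid hiding-free formula is provable in $\T_0$.
\end{theorem}

Call a conjunction of formulas of the forms $P$, $\Box P$, $\Box[A]_v$ and $\Box\Diamond P$, with $P$ a predicate, a \emph{fair system}. The formulas $\Hist$, $\Proph$ and $\Stut$ are examples. Fair systems can be refuted by the standard analysis of strongly connected components (cf.~\cite{LP00}).

\begin{lemma}\label{fair}
If a fair system $M$ is unsatisfiable, then $\vdash\neg M$.
\end{lemma}
\begin{proof}
Up to provable equivalence $M$ is $I\wedge M_0$, where $I$ is a predicate and
\[
M_0=\Box J\wedge\textstyle\bigwedge_j\Box[A_j]_{v_j}\wedge\bigwedge_k\Box\Diamond R_k.
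\]
Form the graph whose vertices are the valuations of $\FV(M)$ satisfying $J$ and whose edges are the pairs satisfying all $[A_j]_{v_j}$. Every vertex has a loop. Let $\chi_X$ be a predicate defining the set $X$ of vertices.

We show $\vdash M_0\to\neg\chi_{\{s\}}$ for each $s$ reachable from a vertex satisfying $I$, by induction on the size of the set $X$ of vertices reachable from $s$. Let $C\subseteq X$ be the strongly connected component of $s$. The predicate $\chi_X$ is invariant under $M_0$. The induction hypothesis and persistence give $\vdash M_0\to\Box\neg\chi_{\{t\}}$ for all $t\in X\setminus C$. Hence
\[
\vdash M_0\wedge\chi_{\{s\}}\to\Box\chi_C.
\]
Some $R_k$ is false throughout $C$, as otherwise a path leading to $s$ and then cycling through $C$ would satisfy $M$. So $\vdash\Box\chi_C\to\neg\Box\Diamond R_k$, which completes the induction. Finally, $I\wedge J$ tautologically implies the disjunction of the predicates $\chi_{\{s\}}$ just refuted.
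\end{proof}

\begin{lemma}\label{flatten}
Let $F$ be hiding-free and $W$ finite. There are a fair system $M$, conservative over $W$, and a predicate $P$ such that $\vdash M\to\Box(F\lr P)$.
\end{lemma}
\begin{proof}
The formulas with this property include the predicates and are closed under Boolean connectives.

For closure under $\Box$, suppose $\vdash M\to\Box(F\lr P)$, so that $\vdash M\to\Box(\Box F\lr\Box P)$. Let $E=\Proph(y;\neg P,\top)$. The predicate $\neg y$ is invariant under $E$, whence $\vdash E\wedge\neg y\to\Box P$. The predicate $y$ is invariant under $E\wedge\Box P$, and $\Box y\wedge\Box P$ contradicts the last conjunct of $E$. Hence $\vdash E\wedge\Box P\to\neg y$. As $E$ is persistent, $\vdash M\wedge E\to\Box(\Box F\lr\neg y)$.

It remains to treat $\Box[A]_v$. Introduce $h$ by $\Hist(h;h\lr A,v)$, and let $E$ be the second conjunct of this formula. A step allowed by $E$ satisfies $[A]_v$ iff it leaves $h$ unchanged. Therefore $h$ and $\neg h$ are both invariant under $E\wedge\Box[A]_v$. Conversely, \ax{Act} derives $\Box[A]_v$ from $E\wedge\Box h$ and from $E\wedge\Box\neg h$. Thus
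\[
\vdash E\to\Box\bigl(\Box[A]_v\lr(\Box h\vee\Box\neg h)\bigr),
\]
and the cases already treated apply to $\Box h\vee\Box\neg h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free-complete}]
Let $F$ be valid, and take $M$ and $P$ from Lemma~\ref{flatten} with $W=\FV(F)$. By soundness, the fair system $M\wedge\neg P$ is unsatisfiable. Lemma~\ref{fair} gives $\vdash M\to P$. So $\vdash M\to F$ and, by conservativity, $\vdash F$.
\end{proof}

%----------------------------------------
\section{Refinement Mappings}\label{s-refine}
%----------------------------------------
We next allow one block of quantifiers. Fix a rich set $\cG$. Provability and conservativity in this section refer to $\T_\cG$.

\begin{theorem}[Refinement theorem]\label{refinement}
If $B$ is hiding-free and $\EE\vec z\,B$ is valid, then $\T_\cG\vdash\EE\vec z\,B$.
\end{theorem}

In view of Theorem~\ref{free-complete}, it is enough to introduce auxiliary variables that are \emph{in fact} witnesses for $\vec z$. The statement that they are witnesses is hiding-free, and so can be checked semantically. We first find out what auxiliary variables can compute in step with a given clock, and then supply a clock that is fast enough.

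\subsection{Constructible maps}
A \emph{state function} with values in a finite set $\Sigma$ is a map $e$ from states to $\Sigma$ that depends on finitely many variables. Each condition $e=a$ is thus a predicate. If a variable $c$ changes infinitely often in $\sigma$, its maximal intervals of constancy are called \emph{rounds}. We say that $c$ \emph{clocks} $e$ in $\sigma$ if, moreover, $e$ is constant on each round. The values of $e$ on successive rounds then form a word $e^\sigma\in\Sigma^\omega$.

\begin{definition}
Let $\Sigma$ and $\Delta$ be finite. A map $f\colon\Sigma^\omega\to\Delta^\omega$ is \emph{constructible} if for every variable $c$, every $\Sigma$-valued state function $e$ and every finite $W$, there are a hiding-free $D$, conservative over $W$, and a $\Delta$-valued state function $d$ with the following property. Whenever $\sigma\models D$ and $c$ clocks $e$ in $\sigma$, also $c$ clocks $d$ in $\sigma$ and $d^\sigma=f(e^\sigma)$.
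\end{definition}

For $p,q\in\{0,1\}^\omega$, let $\first(p,q)_i$ be $q_j$ for the least $j\ge i$ with $p_j=1$, and $0$ if there is no such $j$.

\begin{lemma}\label{basic}
Constructible maps are closed under composition and pairing. They include the letter-to-letter maps, the map $\first$, the shift $w\mapsto w_{\ge1}$, and the maps that mark the positions of $p\in\{0,1\}^\omega$ from which $1$ occurs at least once, or infinitely often.
\end{lemma}
\begin{proof}
For composition and pairing, conjoin the two conservative formulas. Letter-to-letter maps need only $D=\top$, and $\first$ is given by \ax P. It suffices to shift one bit, represented by a predicate $Q$. Introduce $y_0$ and $y_1$ by $\Proph(y_0;\neg c,Q)$ and $\Proph(y_1;c,Q)$. Then $(c\wedge y_0)\vee(\neg c\wedge y_1)$ holds the value of $Q$ in the next round. Of the last two maps, one is $\first(p,1^\omega)$ and the other is obtained from it by composition and negation.
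\end{proof}

The \emph{run map} of a finite deterministic automaton with transition function $\delta$ and initial state $q_0$ sends $w$ to $q_0q_1\dotsm$, where $q_{i+1}=\delta(q_i,w_i)$. In a \emph{cascade} of automata, the letter read by each component is a function of the current input letter and the current states of the preceding components. We use the Krohn--Rhodes theorem in the following form~\cite{KR65,Eil76}. Every finite deterministic automaton is a homomorphic image of a subautomaton of a cascade in which each component either has two states or is a finite simple group acting on itself by right multiplication.

\begin{lemma}\label{runs}
All run maps are constructible.
\end{lemma}
\begin{proof}
The run map of a cascade is built from those of its components by composition, pairing and letter-to-letter maps. A homomorphism is a further letter-to-letter map. So only the components need attention.

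A two-state automaton is given by \ax H of width one with $v=\{c\}$, coding the initial state as false. This covers the group of order two. Any other finite simple group $K$ is a quotient of a subgroup $G_0$ of some $G\in\cG$. Lift each input letter to $G_0$, form the running product by $(\mathsf H_G)$, map it to $K$, and multiply on the left by the initial state.
\end{proof}

\subsection{Look-ahead and choice}
The prophecy axiom predicts only the value of one predicate at the next occurrence of another. Combined with history, it predicts every regular property. The proof uses the classical device of listing merging runs by seniority (cf.~\cite{McN66,Tho81}).

\begin{lemma}\label{lookahead}
For regular $L\subseteq\Sigma^\omega$, the map that marks the positions $i$ of $w$ with $w_{\ge i}\in L$ is constructible.
\end{lemma}
\begin{proof}
Take a deterministic Muller automaton for $L$ with $n$ states, transition function $\delta$ and initial state $q_0$. Define lists $\ell_i$ of distinct states, starting from $\ell_0=(q_0)$. To obtain $\ell_{i+1}$, apply $\delta(\cdot,w_i)$ to each entry of $\ell_i$, append $q_0$, and keep only the first occurrence of each state. The map $w\mapsto(\ell_i)_i$ is a run map, hence constructible.

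For $k\le|\ell_i|$, let $m_i(k)$ be the position of $\delta(\ell_i(k),w_i)$ in $\ell_{i+1}$. It is determined by $k$, $\ell_i$ and $w_i$, and satisfies $m_i(k)\le k$. Put $b_k(i)=1$ if $k\le|\ell_i|$ and $w_{\ge i}$ is accepted from $\ell_i(k)$, and $b_k(i)=0$ otherwise. We show by induction on $k\le n$ that $w\mapsto b_k$ is constructible.

Call $j$ an \emph{exit} if $k>|\ell_j|$ or $m_j(k)<k$. At an exit, $b_k(j)$ is $0$ or $b_{m_j(k)}(j+1)$, respectively. These values are available by the induction hypothesis and the shift. At other positions, $b_k(j)=b_k(j+1)$. Hence, if there is an exit $j\ge i$, then $b_k(i)$ is the value at the first such exit, and is supplied by $\first$. If there is none, the run from $\ell_i(k)$ on $w_{\ge i}$ is $\ell_i(k),\ell_{i+1}(k),\dotsc$. Then $b_k(i)$ is determined by which states occur infinitely often in position $k$ of the lists. All these tests are constructible by Lemma~\ref{basic}.

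Finally, $w_{\ge i}\in L$ iff $b_k(i)=1$ for the position $k$ of $q_0$ in $\ell_i$.
\end{proof}

Regular relations are known to have regular uniformisations~\cite{Sie75}. We need a constructible one.

\begin{lemma}\label{uniform}
For each regular $R\subseteq(\Sigma\times\Delta)^\omega$ there is a constructible $f\colon\Sigma^\omega\to\Delta^\omega$ such that $(w,f(w))\in R$ for every $w$ in the projection of $R$.
\end{lemma}
\begin{proof}
Fix a B\"uchi automaton for $R$ with initial state $q_0$, and order its transitions. A \emph{$(q,u)$-run} is an accepting run from state $q$ on a word with first component $u$. If there is one, let $r(q,u)$ be the least $j\ge1$ such that some $(q,u)$-run is in an accepting state after $j$ transitions. Let $t(q,u)$ be the least transition that begins a run attaining this minimum.

The partial function $t(\cdot,u)$ ranges over a finite set, and the set of $u$ giving any one value is definable in monadic second-order logic. By Lemma~\ref{lookahead}, the map $w\mapsto(t(\cdot,w_{\ge i}))_i$ is constructible. A deterministic automaton reading this sequence computes states $q_0,q_1,\dotsc$, where $q_{i+1}$ is the target of $t(q_i,w_{\ge i})$. Let $f(w)_i$ be the $\Delta$-component of the label of that transition. Default values are used if the transition is undefined. By Lemma~\ref{runs}, $f$ is constructible.

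If $w$ is in the projection of $R$, then by induction a $(q_i,w_{\ge i})$-run exists for every $i$, and $(q_i)_i$ is a run on $(w,f(w))$. At each step, either $q_{i+1}$ is accepting or $r(q_{i+1},w_{\ge i+1})<r(q_i,w_{\ge i})$. So the run is accepting.
\end{proof}

\subsection{Making room for hidden steps}
\begin{proof}[Proof of Theorem~\ref{refinement}]
Let $V=\FV(B)\setminus\vec z$ and $R=L_{V\cup\vec z}(B)$, and let $L$ be the projection of $R$ to $V$. By \eqref{e-hide} and validity, every word over $2^V$ has a stretch in $L$. Take $N$ from Lemma~\ref{stretch}. Then $L$ contains every word whose finite maximal blocks of equal letters all have length at least $N$, because such a word is a stretch of some $u^{[N]}$.

Choose $k\ge1$ with $2^k\ge N$, and consider the conservative formula
\[
C=\Stut(c_1;V)\wedge\Stut(c_2;\{c_1\})\wedge\dotsb\wedge\Stut(c_k;\{c_{k-1}\}).
\]
In a model of $\Stut(c;v)$, every change of $v$ is a change of $c$. Moreover, each finite maximal interval on which $v$ is constant begins with $c$ true and ends with $c$ false, so it is a union of at least two rounds of $c$. Let $e$ be the state function that restricts a state to $V$. It follows that, in every model $\sigma$ of $C$, the variable $c_k$ clocks $e$ and the finite maximal blocks of $e^\sigma$ have length at least $2^k$. Hence $e^\sigma\in L$.

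Take $f$ from Lemma~\ref{uniform}, and let $D$ and $d$ construct $f$ from $c_k$ and $e$. For each $z_j$, let $Q_j$ be the predicate giving the $z_j$-component of $d$. Let $E=\bigwedge_j\Proph(y_j;\top,Q_j)$, which makes $y_j$ always equal to $Q_j$. If $\sigma\models C\wedge D\wedge E$, then $\sigma|(V\cup\vec y)$ is, up to renaming $\vec y$ as $\vec z$, a stretch of $(e^\sigma,f(e^\sigma))\in R$. Therefore
\[
C\wedge D\wedge E\to B[\vec y/\vec z]
\]
is valid, and is provable by Theorem~\ref{free-complete}. Its consequent implies $\EE\vec z\,B$ by \ax{\exists I}, and its antecedent is conservative over $V$.
\end{proof}

%----------------------------------------
\section{The First-Order Logic}\label{s-fo}
%----------------------------------------
We now prove the analogues of Theorems~\ref{free-complete} and~\ref{refinement} for unbounded data. Fix a first-order structure $\fM$ with universe $U\supseteq\N$. Its language is to include membership in $\N$, zero, successor and order on $\N$, and a binary operation $f[a]$. We assume that $\fM$ \emph{codes sequences}: every element of $U^\omega$ equals $(f[n])_{n\in\N}$ for some $f\in U$. The level $V_\kappa$ of the cumulative hierarchy is an example whenever $\kappa$ has uncountable cofinality.

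Variables are now \emph{flexible} or \emph{rigid}. States assign elements of $U$ to the flexible variables, while rigid variables keep one value throughout a behaviour. Predicates are first-order formulas over $\fM$ in which only rigid variables are quantified. Actions may also contain primed flexible variables, and subscripts are finite sets of flexible variables. Formulas are formed as before, with $\EE$ binding flexible variables, and additionally by rigid quantification $\exists a\,F$. Hiding-free formulas may contain rigid quantifiers. For a list $\vec z$ of both kinds of variable, $\EE\vec z$ denotes the appropriate block of quantifiers, with the rigid ones first. Proposition~\ref{invariance} and \eqref{e-hide} hold as before for each value of the rigid variables.

Put
\[
\Count(i):=\Box(i\in\N)\wedge\Box[i'=i+1]_{\{i\}}\wedge\Box\,\forall m\,(m\in\N\to\Diamond(m<i)).
\]

\begin{definition}
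The system $\T_\fM$ is the base calculus with the following changes. All predicates valid in $\fM$ are axioms. The side condition of \ax{Act} is validity in $\fM$, and that of \ax{Inv} concerns only flexible variables. The quantifier rules apply to each kind of variable. Finally, the axioms of fig.~\ref{f-fo} are added.
\end{definition}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
\ax{Def} & $\EE y\,\Box(y=t)$,\quad if $y$ does not occur in the term $t$\\
$(\mathsf H_\fM)$ & $\EE i\,\bigl(i=0\wedge\Count(i)\wedge\Box[i'=i+1]_v\bigr)$,\quad if $i\notin v$\\
$(\mathsf P_\fM)$ & $\exists f\,\bigl(\Count(i)\wedge\Box[i'=i+1]_{\{x\}}\to\Box(x=f[i])\bigr)$\\
$(\mathsf S_\fM)$ & $\EE s\,\bigl(\Box(t\in\N)\to s=0\wedge\Box[A]_{\{i,s\}}\bigr)$,\quad if $t$ has no flexible variable but $i$,\\
& where $A$ is $(i'=i\wedge s<t\wedge s'=s+1)\vee(i'\ne i\wedge s=t\wedge s'=0)$
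\end{tabular}
\caption{Auxiliary variables over $\fM$. The variables $i,s,x,y$ are flexible and distinct, and $f$ is rigid.}\label{f-fo}
\end{figure}

The last three axioms are again principles of history, prophecy and stuttering. For $(\mathsf H_\fM)$, let $i$ be the position in the behaviour. Under the hypothesis of $(\mathsf P_\fM)$, the value of $x$ is a function of $i$, and $f$ codes this function. For $(\mathsf S_\fM)$, stretch each finite maximal interval on which $i$ is constant to length at least $t+1$, and let $s$ count from $0$ to $t$ within it. Hence $\T_\fM$ is sound. The use of a constant to predict a whole behaviour, and of a counter to insert steps, comes from~\cite{Hes05,LM17,LM22}.

Let $\vec x$ include the free flexible variables of $F$. Choose a fresh flexible variable $i$ and fresh rigid variables $\vec f$, and put
\[
D_{\vec x}:=\Count(i)\wedge\Box(\vec x=\vec f[i]).
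\]
This formula is persistent, and $i=0\wedge D_{\vec x}$ is conservative by $(\mathsf H_\fM)$ and $(\mathsf P_\fM)$. As $\fM$ can quantify over sequences, the definition of satisfaction can be copied into $\fM$ by recursion on $F$. The result is a first-order formula $F^*(n)$, with only rigid variables, which says for $n\in\N$ that the behaviour $\vec f[n],\vec f[n+1],\dotsc$ satisfies $F$. By stuttering invariance,
\begin{equation}\label{e-star}
D_{\vec x}\to(F\lr F^*(i))\quad\text{is valid.}
\end{equation}

\begin{lemma}\label{fo-free}
Every valid hiding-free formula is provable in $\T_\fM$.
\end{lemma}
\begin{proof}
Write $D$ for $D_{\vec x}$. It suffices to derive the formula in \eqref{e-star} for hiding-free $F$. Indeed, if $F$ is valid, then $i\in\N\to F^*(i)$ is an axiom, and $D$ is conservative. The derivation is by induction on $F$. Predicates, Boolean connectives and rigid quantifiers are immediate.

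The two modal cases are treated together. If $F=\Box G$, put $\varphi=G^*$ and $X=\Box\varphi(i)$. The induction hypothesis and persistence give $\vdash D\to(F\lr X)$. If $F=\Box[A]_v$, put $X=F$ and let $\varphi(n)$ say that the step from $\vec f[n]$ to $\vec f[n+1]$ satisfies $[A]_v$. In either case we must derive $D\to(X\lr\psi)$, where
\[
\psi:=\forall m\,(m\in\N\wedge i\le m\to\varphi(m)).
\]
The predicate $\psi$ is invariant under $D$. So $D\wedge\psi$ provably implies $\Box\varphi(i)$, and thus $X$, using \ax{Act} in the second case.

Conversely, any step allowed by $D\wedge X$ that increases $i$ starts in a state satisfying $\varphi(i)$. Hence, for a fresh rigid $m$, the predicate $R:=m\in\N\wedge i\le m\wedge\neg\varphi(m)$ is invariant under $D\wedge X$. But $\Box R$ contradicts the last conjunct of $\Count(i)$. So $\vdash R\to\neg(D\wedge X)$, and \ax{\exists E} gives $\vdash D\wedge X\to\psi$.
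\end{proof}

\begin{theorem}\label{fo-refinement}
If $B$ is hiding-free and $\exists\vec b\,\EE\vec z\,B$ is valid, where $\vec b$ is rigid and $\vec z$ flexible, then this formula is provable in $\T_\fM$.
\end{theorem}
\begin{proof}
Let $\vec x$ be the other flexible variables of $B$, and introduce $i$ and $\vec f$ by $i=0\wedge D_{\vec x}$. Take fresh rigid variables $\vec a,k,\vec g$. Let $\theta$ be a first-order formula stating that $k[n]\in\N$ for all $n\in\N$, and that $B[\vec a/\vec b]$ holds in the behaviour that gives $(\vec x,\vec z)$ the values
\[
(\vec f[n],\,\vec g[n][j])\qquad(n\in\N,\ 0\le j\le k[n])
\]
in lexicographic order of $(n,j)$. By \eqref{e-hide}, the predicate $\exists\vec a\,\exists k\,\exists\vec g\;\theta$ is valid. It is therefore an axiom, and $\theta$ is conservative.

Next introduce $s$ by $(\mathsf S_\fM)$ with $t=k[i]$, and introduce $\vec y=\vec g[i][s]$ by \ax{Def}. In any model of the formulas introduced, $(i,s)$ runs through the above pairs $(n,j)$ in order, each repeated finitely often. Their conjunction therefore validly implies $B[\vec a/\vec b,\vec y/\vec z]$. Lemma~\ref{fo-free}, \ax{\exists I} and conservativity complete the proof.
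\end{proof}

%----------------------------------------
\section{Signal Models}\label{s-signals}
%----------------------------------------
We return to the propositional logic in order to show that certain formulas are \emph{not} provable. In continuous time there is always room for another step, and hiding becomes ordinary quantification (cf.~\cite{KY03}). Its range can then be restricted in the manner of Henkin~\cite{Hen50}.

A \emph{signal} is a right-continuous function $[0,\infty)\to\{0,1\}$ with finitely many jumps in each bounded interval. Let $\cS$ be a non-empty set of signals. An assignment $\alpha\colon\Var\to\cS$ determines a state $\alpha(t)$ at each time $t$, and a left limit $\alpha(t-)$ for $t>0$. Define $\alpha,t\models F$ by the Boolean clauses and:
\begin{enumerate}
\item $\alpha,t\models P$ iff $\alpha(t)$ satisfies $P$,
\item $\alpha,t\models\Box[A]_v$ iff $(\alpha(s-),\alpha(s))$ satisfies $[A]_v$ for all $s>t$,
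\item $\alpha,t\models\Box F$ iff $\alpha,s\models F$ for all $s\ge t$,
\item $\alpha,t\models\EE x\,F$ iff $\alpha[x\mapsto\xi],t\models F$ for some $\xi\in\cS$.
\end{enumerate}
We say that $\cS$ \emph{validates} $F$ if $\alpha,t\models F$ for all $\alpha$ and $t$.

\begin{proposition}\label{signal-sound}
The formulas validated by $\cS$ include the axioms of the base calculus and are closed under its rules.
\end{proposition}
\begin{proof}
For \ax{Act}, note that if $s>t$, then on any finite set of variables $\alpha(s-)$ agrees with $\alpha(r)$ for some $r\in[t,s)$. For \ax{Inv}, use induction on the finitely many jumps of $v$ in $(t,s]$. The other cases are standard.
\end{proof}

Given $\alpha$ and $t$, each auxiliary axiom has a \emph{canonical witness} among all signals.
\begin{itemize}
\item For \ax H, the variables $\vec h$ are false up to and including $t$, and are updated by $\vec A$ at each later jump of $v$.
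\item For \ax P, $y(s)$ is the value of $Q$ at the least $r\ge s$ at which $P$ holds, and is false if there is none.
\item For \ax S, cut $[t,\infty)$ at the integers and at the jumps of $v$. The signal $c$ is false on the second half of each resulting interval and true elsewhere.
\end{itemize}
To validate an axiom it suffices that $\cS$ contain its canonical witnesses. For \ax H and \ax P, every witness agrees with the canonical one on $[t,\infty)$.

\begin{proposition}\label{independent}
The scheme \ax S is not derivable from the rest of $\T$, and neither is \ax P.
\end{proposition}
\begin{proof}
The signals that jump only at integers are closed under the canonical witnesses for \ax H and \ax P. They do not validate \ax S: if $x$ jumps at time $1$, then $\Stut(c;\{x\})$ at time $0$ forces a jump of $c$ in $(0,1)$.

For \ax P, fix $b\in\{0,1\}^\omega$ that is not eventually periodic. Admit a signal if there is a finite deterministic automaton such that, for all large $n$, the pattern of the signal on $[n,n+1)$ is a function of the state $q_n$ reached on $b_0\dotsm b_n$. Finitely many such signals can share one automaton. The witnesses for \ax S are clearly admitted. For \ax H, the pattern of $\vec h$ on $[n,n+1)$ is determined, for large $n$, by $q_{n-1}$, $q_n$ and $\vec h(n-)$. A larger automaton can maintain these data, with a finite initial segment built in.

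Now let $P$ hold on the first half of each unit interval, and let $Q$ have value $b_n$ on $[n,n+1)$. The witness for \ax P has value $b_{n+1}$ on the second half of $[n,n+1)$. If it were admitted, then $b_{n+1}$, and so $q_{n+1}$, would be a function of $q_n$ for large $n$. This would make $b$ eventually periodic.
\end{proof}

\subsection{Periodic signals}
The \emph{comprehension} scheme consists of the valid formulas $\EE y\,\Box(y\lr F)$, where $F$ is arbitrary and $y\notin\FV(F)$.

\begin{proposition}\label{periodic}
Let $n\ge1$ and let $p>2^n$ be prime. The group axiom for $\mathbb Z/p\mathbb Z$ is not derivable in $\T_0$ from comprehension and the history axioms of width at most $n$.
\end{proposition}
\begin{proof}
Let $\cS$ consist of the signals that are eventually periodic with an integer period prime to $p$. Finitely many such signals have a common period $m$ prime to $p$. The canonical witnesses for \ax P and \ax S then also have eventual period $m$. For \ax H of width at most $n$, and large $t$, the value $\vec h(t+(j+1)m)$ arises from $\vec h(t+jm)$ by a function independent of $j$. So $\vec h$ has eventual period $lm$ for some $l\le2^n<p$, and its components lie in $\cS$.

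For comprehension we show that the truth value of $F$ under $\alpha$, as a function of time, belongs to $\cS$. Let $\gamma\colon[t_1,\infty)\to[t_2,\infty)$ be an increasing bijection that is eventually a translation. Composition with $\gamma$ is a bijection between the restrictions of $\cS$ to the two half-lines. Hence, by induction on $F$, if $\alpha(s)$ and $\beta(\gamma(s))$ agree on $\FV(F)$ for all $s\ge t_1$, then $\alpha,t_1\models F$ iff $\beta,t_2\models F$.

Apply this with $\beta=\alpha$. If the free variables of $F$ are constant on a bounded interval $[a,b)$ containing $t_1$ and $t_2$, choose $\gamma$ to be the identity from $b$ onwards. This shows that the truth value is constant on $[a,b)$, and is therefore a signal. Choosing for $\gamma$ the translation by a common period of the free variables shows that the signal is in $\cS$.

Finally, let $c$ jump exactly at the positive integers, and let the input be constantly a generator of $\mathbb Z/p\mathbb Z$. These signals lie in $\cS$ because $p$ is odd. Every eventual integer period of the running product is divisible by $p$, so the group axiom fails in $\cS$.
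\end{proof}

\subsection{Omitting a simple group}
Periods distinguish only cyclic groups. To omit an arbitrary simple group, we replace them by a hierarchy of blocks.

\begin{theorem}\label{omit}
Let $K$ be a finite simple group of order greater than two that divides no member of $\cG$. Then some instance of $(\mathsf H_K)$ is unprovable in $\T_\cG$.
\end{theorem}

The blocks will have arbitrary products in $K$, while looking alike to each history variable available in $\T_\cG$. Regard $K$ as an alphabet, and let $\pi\colon K^+\to K$ send a word to its product.

\begin{lemma}\label{blocks}
Let $\psi\colon K^+\to M$ be a homomorphism into a finite monoid not divided by $K$. There are an idempotent $e\in M$ and words $u_g$ for $g\in K$ such that $\pi(u_g)=g$ and $\psi(u_g)=e$. Moreover, the $u_g$ have a common prefix that contains the factor $aa$ for every $a\in K$.
\end{lemma}
\begin{proof}
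Let $S\subseteq M\times K$ be the image of $(\psi,\pi)$. Choose a word $r$ containing all factors $aa$ whose image is in the minimal ideal of $S$. Replacing $r$ by a power, we may assume that its image is an idempotent $(e,1)$. As this idempotent lies in the minimal ideal, $H=(e,1)S(e,1)$ is a group. Its second projection is onto $K$. The kernel of its first projection is therefore $\{e\}\times N$ for a normal subgroup $N$ of $K$. If $N$ were trivial, $H$ would embed in $M$ and $K$ would divide $M$. So $N=K$. Let $u_g$ be $r$ followed by any word with image $(e,g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omit}]
Consider the members of $\cG$, up to isomorphism, together with the monoid of all maps $\{0,1\}\to\{0,1\}$, composed from left to right. The group $K$ divides none of these. A \emph{task} is a pair $(l,\psi)$, where $l\in\N$ and $\psi$ is a homomorphism from $K^+$ into one of these monoids. There are countably many tasks, so we can assign to each $m\in\N$ a task $(l,\psi)$ with $l\le m$ in such a way that every task is used.

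Define morphisms $\varphi_m\colon K^+\to K^+$ by recursion. If $(l,\psi)$ is the task assigned to $m$, apply Lemma~\ref{blocks} to $\psi\circ\varphi_l\circ\dotsb\circ\varphi_{m-1}$ and set $\varphi_m(g)=u_g$. By compactness of $K^\omega$, there are infinite words $w^{(l)}$ with $w^{(l)}=\varphi_l(w^{(l+1)})$ for all $l$.

The \emph{blocks} of level $0$ are the intervals $[n,n+1)$, labelled by the letters of $w^{(0)}$. The blocks of level $l+1$ are obtained by grouping those of level $l$ according to $\varphi_l$, and are labelled by the letters of $w^{(l+1)}$. The label of any block is thus the product of the labels of its unit intervals. A statement about \emph{late} blocks is one that holds beyond some point in time.

Call a signal \emph{$l$-uniform} if late blocks of level $l$ with the same label carry the same pattern of the signal. An $l$-uniform signal is $(l+1)$-uniform. Let $\cS$ consist of the signals that are $l$-uniform for some $l$.

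We check that $\cS$ contains the canonical witnesses for the axioms of $\T_\cG$. Choose $l$ such that the signals assigned to the free variables of the axiom are $l$-uniform. All words $\varphi_l(g)$ begin with the same letter. So, after increasing $l$ by one, we may also assume that each of these signals has the same value at the left endpoints of all late blocks of level $l$.

\emph{Stuttering.} Blocks have integer endpoints, so the witness is $l$-uniform.

\emph{Prophecy.} If $P$ is eventually false, so is the witness $y$. Otherwise there is a label $a$ such that $P$ holds somewhere in every late level-$l$ block labelled $a$. The common prefix of the words $\varphi_l(g)$ contains $a$. Hence $y$ has the same value at the left endpoints of all late blocks of level $l+1$. On any block, $y$ is determined by $P$, $Q$ and its value at the right endpoint. So $y$ is $(l+1)$-uniform.

\emph{History.} Let $[s,t)$ be a late block of level $l$ with label $g$. The values of the free variables on the closed interval $[s,t]$ depend only on $g$. Therefore so does the transformation taking $\vec h(s)$ to $\vec h(t)$. For an axiom of width one, it is a map $\psi(g)$ on $\{0,1\}$. For $(\mathsf H_G)$, it is right multiplication by some $\psi(g)\in G$. This defines a task $(l,\psi)$, which is assigned to some $m\ge l$. All late blocks of level $m+1$ then induce one and the same idempotent transformation. So $\vec h$ eventually has the same value at all their left endpoints, and its components are $(m+1)$-uniform.

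By Proposition~\ref{signal-sound}, $\cS$ validates all theorems of $\T_\cG$. To refute $(\mathsf H_K)$, let $c$ be true on the first half of each unit interval and false on the second. Let the input be the label of the interval on the first half, and $1$ on the second. These data are coded by $0$-uniform signals. Across a block labelled $g$, the running product $\vec h$ is multiplied by $g$. Fix $g\ne1$. At every level there are arbitrarily late pairs of consecutive blocks labelled $g$, and $\vec h$ differs at their left endpoints. Hence no $l$ makes all components of $\vec h$ uniform, and they do not all lie in $\cS$.
\end{proof}

%----------------------------------------
\section{Completeness}\label{s-complete}
%----------------------------------------
It remains to pass from one block of quantifiers to arbitrary formulas. We do so by representing the truth value of a formula, at all times at once, by a predicate. The argument is the same for the propositional and the first-order logic.

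\begin{definition}
Let $W$ be a finite set of variables. A \emph{name} for $F$ over $W$ consists of a persistent hiding-free formula $D$, a predicate $Y$ and variables $\vec z$ outside $W\cup\FV(F)$, such that $\EE\vec z\,D$ and $D\to(F\lr Y)$ are valid.
\end{definition}

In the propositional case, names come from the usual description of B\"uchi automata by stutter-invariant formulas (cf.~\cite{Ete99}).

\begin{lemma}\label{names}
Every formula has a name over every finite $W$.
\end{lemma}
\begin{proof}
In the first-order logic take $D_{\vec x}$, $F^*(i)$ and the variables $\vec f,i$, and apply \eqref{e-star}.

In the propositional logic let $y$ be fresh, $V=\FV(F)\cup\{y\}$ and $L=L_V(\Box(y\lr F))$. This language is closed under suffixes, and is regular by Proposition~\ref{regular}. Take a B\"uchi automaton for $L$ in which all states are reachable, and code its states by fresh variables $\vec s$. With one more fresh variable $c$, let $D$ be a persistent fair system stating that
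\begin{enumerate}
\item $\vec s$ always codes a state, and infinitely often an accepting one,
\item $c$ changes infinitely often, and $V\cup\vec s$ changes only when $c$ does,
\item whenever $c$ changes, there is a transition from $\vec s$ to $\vec s\,'$ on the letter given by the unprimed variables $V$.
\end{enumerate}
In a model of $D$, the values of $V$ on successive rounds of $c$ form a word accepted from a reachable state. This word is a suffix of a member of $L$, and so lies in $L$. By Proposition~\ref{invariance}, the model satisfies $y\lr F$. Conversely, any behaviour becomes a model of $D$ if $y$ is set to the truth value of $F$, the variable $c$ alternates at every step, and $\vec s$ follows an accepting run. So $D$, the predicate $y$ and the variables $y,c,\vec s$ form a name.
\end{proof}

\begin{theorem}[Completeness]\label{completeness}\
\begin{enumerate}
\item If $\cG$ is rich, then $\T_\cG$ proves every valid formula of propositional TLA. In particular, so does~$\T$.
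\item If $\fM$ codes sequences, then $\T_\fM$ proves every formula of first-order TLA that is valid over $\fM$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\vdash$ be provability in the system concerned. By Theorems~\ref{refinement} and~\ref{fo-refinement}, every valid formula $\EE\vec z\,B$ with $B$ hiding-free is provable. In particular, the formula $D$ of a name over $W$ is conservative over $W$.

Say that $F$ is \emph{settled} if, for every hiding-free $C$, each of $C\to F$ and $C\to\neg F$ is provable whenever it is valid. If $F$ is settled and $D,Y$ belong to a name for $F$, then the choices $C=D\wedge Y$ and $C=D\wedge\neg Y$, together with persistence, give
\begin{equation}\label{e-name}
\vdash D\to\Box(F\lr Y).
\end{equation}
We prove by induction that every formula is settled. The theorem is the case $C=\top$. Hiding-free formulas are settled, and so is the negation of a settled formula. In the remaining cases, fix $C$ and let $W=\FV(C)\cup\FV(F)$.

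Suppose $F$ is $F_1\wedge F_2$ or $\Box F_1$. Choose names for the immediate subformulas in turn. By \eqref{e-name} we obtain a hiding-free $D$, conservative over $W$, with $\vdash D\to(F\lr G)$, where $G$ is $Y_1\wedge Y_2$ or $\Box Y_1$. If $C\to F$ is valid, then the hiding-free formula $D\wedge C\to G$ is valid, and hence provable. So $\vdash D\to(C\to F)$, and $D$ can be discharged. The argument for $C\to\neg F$ is the same.

Suppose $F=\EE x\,F_1$, where in the first-order logic $x$ may also be rigid. We may assume $x\notin\FV(C)$. Otherwise, prove the implication with antecedent $C[u/x]$ for a fresh $u$, apply \ax{\exists E}, and use the axiom $C\to\EE u\,C[u/x]$.

If $C\to\neg F$ is valid, then so is $C\to\neg F_1$. The latter is provable by the induction hypothesis, and \ax{\exists E} yields $\vdash F\to\neg C$.

Finally, let $C\to F$ be valid. Take a name $D,Y,\vec z$ for $F_1$ over $W\cup\{x\}$, and put
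\[
B:=C\to D\wedge Y.
\]
Then $\EE x,\vec z\;B$ is valid. Indeed, a behaviour satisfying $C$ can be stretched and altered in $x$ so as to satisfy $F_1$, and then stretched and altered in $\vec z$ so as to satisfy $D$ as well. The result satisfies $Y$. Hence $\EE x,\vec z\;B$ is provable, and $B$ is conservative over $W$. By \eqref{e-name} for $F_1$ and \ax{\exists I}, we have $\vdash B\to(C\to F)$. Therefore $\vdash C\to F$.
\end{proof}

Together with Theorem~\ref{omit}, this identifies the complete sets of group axioms.

\begin{corollary}
The system $\T_\cG$ is complete iff every finite simple group of order greater than two divides a member of $\cG$.
\end{corollary}

For example, the symmetric groups give a complete system, while the set of all finite soluble groups does not. Completeness also turns Proposition~\ref{periodic} into a statement about arbitrary axioms.

\begin{corollary}
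No extension of $\T_0$ by the comprehension scheme and finitely many valid formulas is complete for propositional TLA.
\end{corollary}
\begin{proof}
By Theorem~\ref{completeness} the additional formulas have proofs in $\T$. These proofs use history axioms of width at most some $n\ge1$. By Proposition~\ref{periodic}, the extension does not derive the group axiom for $\mathbb Z/p\mathbb Z$ when $p>2^n$ is prime.
\end{proof}

\end{document}
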